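\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\newcommand{\RR}{\mathbb{R}}
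\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Calk}{\mathsf{Calk}}
\newcommand{\ev}{\mathrm{ev}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title[Concordance and Chekanov--Eliashberg algebras]{Lagrangian concordance is a partial order on Chekanov--Eliashberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two graded Legendrian links in the standard contact three space which are Lagrangian concordant in both directions have quasi-isomorphic Chekanov--Eliashberg algebras.
No augmentation or finite dimensional representation is assumed to exist.
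This follows from a rigidity theorem for the algebra of an arbitrary Legendrian graph: every homological epimorphism from it to itself is a quasi-isomorphism.
The proof attaches a finite quiver to a front and measures homological epimorphisms by Fredholm indices of representations modulo finite rank operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Lagrangian concordance, introduced by Chantraine \cite{Chantraine2010}, is a reflexive and transitive relation on Legendrian links in the standard contact $\RR^3$.
It is not symmetric \cite{Chantraine2015}, and it was natural to ask whether it is a partial order \cite{CNS2016,CDGG2020}.
Its smooth counterpart, ribbon concordance, is a partial order by a theorem of Agol \cite{Agol2022}.
However, Dimitroglou Rizell and Golovko \cite{DRG2024} found distinct Legendrian knots which are concordant in both directions.
Their construction uses flexibility, and it leaves the rigid half of the question: can the Chekanov--Eliashberg differential graded algebra (DGA) \cite{Chekanov2002} tell two such knots apart?

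A concordance preserves bilinearized contact homology \cite{CDGG2020}, and it induces fully faithful functors between augmentation categories \cite{Pan2017} and between categories of sheaves \cite{Li1,Li2}.
See also \cite{Casals2026} for decomposable concordances.
Over a finite field, these functors allow one to compare the finite dimensional representations of mutually concordant links by counting.
Such arguments do not reach the DGA itself.
Indeed, Sivek \cite{Sivek2013} found a knot whose contact homology is nonzero although its DGA has no finite dimensional representation.

In this article we settle the question for the whole DGA.
Let $k$ be any field, and let $\cA_\Lambda$ be the fully noncommutative DGA of $\Lambda$ over $k$, that is, the one with loop space coefficients \cite{EL2023}.
A link is {\em graded} if its components have rotation number zero and carry Maslov potentials.

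\begin{bigtheorem}[Theorem~\ref{thm:concordance}]\label{big:A}
Let $\Lambda_-$ and $\Lambda_+$ be graded Legendrian links, and let $L$ be a Lagrangian concordance from $\Lambda_-$ to $\Lambda_+$ compatible with the potentials.
Suppose that there is also a concordance from $\Lambda_+$ to $\Lambda_-$.
Then the functor between sheaf categories induced by $L$ is an equivalence, and the DGAs $\cA_{\Lambda_-}$ and $\cA_{\Lambda_+}$ are quasi-isomorphic.

Moreover, Lagrangian concordance generates a partial order on the set of quasi-isomorphism classes of DGAs of graded Legendrian links.
\end{bigtheorem}

The reason is an algebraic property whose natural setting is that of Legendrian graphs.
An and Bae \cite{AB2020} constructed a DGA for Legendrian graphs and conjectured that its composable version computes partially wrapped Floer cohomology.
Asplund and Ekholm \cite{AE2022} defined such a DGA in all dimensions and proved that it has this property, and we use their version.
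Recall that a DGA morphism is a {\em homological epimorphism} if restriction of scalars is fully faithful on derived categories.

\begin{bigtheorem}[Theorem~\ref{thm:rigidity}]\label{big:B}
Let $\Lambda$ be any Legendrian graph or link in $\RR^3$.
Every fully faithful functor $D(\cA_\Lambda)\to D(\cA_\Lambda)$ which preserves products and coproducts is an equivalence.
In particular, every homological epimorphism $\cA_\Lambda\to\cA_\Lambda$ is a quasi-isomorphism.
\end{bigtheorem}

The last statement is the Jacobian conjecture for these DGAs, see Corollary~\ref{cor:jacobian}.
For free algebras with zero differential, the corresponding theorem is due to Dicks--Lewin \cite{DL1982} and Schofield \cite{Schofield1985}.

To see what has to be done, consider the ring $k[x,p(x)^{-1}]$.
It is not isomorphic to a proper localization of itself, because it remembers the number of roots of $p$.
We need such a number for $\cA_\Lambda$, and there are two difficulties.

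The first is to find something to count.
We cut the front into vertical strips, in the spirit of the van Kampen theorems of \cite{Sivek2011,AB2020}.
Each piece has only finitely many indecomposable objects up to shift, and the gluing data form a representation of a finite quiver {\em without relations}.
A theorem of Krause and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{KS2010} then attaches an abelian category of finite length to each homological epimorphism.
Its simple objects play the role of the roots of $p$.

The second is that the number of simple objects depends on the front, whereas we must compare abstractly equivalent categories.
For this we let $\cA_\Lambda$ act on infinite dimensional spaces modulo operators of finite rank, and consider the additive obstructions to lifting such an action to a true one.
The number of independent obstructions, which we call the {\em index rank} $b$, depends only on the derived category.

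\begin{bigtheorem}[Propositions~\ref{prop:front}, \ref{prop:wide} and Theorem~\ref{thm:index}]\label{big:C}
For every Legendrian graph $\Lambda$ there is a finite acyclic quiver $Q$, say with $N$ vertices, and an order reversing injection $\cU\mapsto\cW(\cU)$ from bireflective subcategories of $D(\cA_\Lambda)$ to wide subcategories of finite dimensional representations of $Q$.
If $k$ is algebraically closed, then the number $r(\cU)$ of simple objects of $\cW(\cU)$ satisfies
\[
r(\cU)-N\le b(\cU)\le r(\cU),
\]
and it is finite for $\cU=D(\cA_\Lambda)$.
\end{bigtheorem}

The passage from gluing data to a quiver is a form of the reduction of matrix problems \cite{Drozd1980}.
The index rank is an algebraic imitation of the theory of Brown, Douglas and Fillmore \cite{BDF1977}.
The deduction of Theorem~\ref{big:B} from Theorem~\ref{big:C} is modeled on Takahasi's chain condition for free groups \cite{Takahasi1951}.

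Let us state the limits of Theorem~\ref{big:A}.
It gives a quasi-isomorphism, not a stable tame isomorphism.
This quasi-isomorphism comes from the cobordism functor of Li \cite{Li1,Li2}, and we do not compare it with the holomorphic disk count of \cite{EHK2016}.
The hypothesis on rotation numbers is used only to quote Li's theorem.

\subsection*{Summary of the Paper}
Section~\ref{sec:prelim} collects what we need about subcategories, quivers, and the relation between DGAs and sheaves.

In Section~\ref{sec:quiver}, we construct the quiver of a front and the wide subcategory $\cW(\cU)$.

The index rank is defined and estimated in Section~\ref{sec:index}, which is the core of the article.

The rigidity theorem is proved in Section~\ref{sec:rigidity}.
It is applied to concordances, endomorphisms and subgraphs in Section~\ref{sec:applications}.

Appendix~\ref{app:fredholm} contains two lemmas on perturbations of Fredholm operators.

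\section{Preliminaries}\label{sec:prelim}
\subsection{Conventions}
We fix a field $k$.
\begin{enumerate}
\item A {\em stable category} is a $k$-linear stable $\infty$-category, or equivalently a pretriangulated DG-category.
Functors between stable categories are $k$-linear and exact.
We write $\hom$ for morphism complexes and $\Hom$ for their zeroth cohomology.
\item The unbounded derived category of a DGA $\cA$ is denoted by $D(\cA)$.
For a finite poset $P$, we put $D(P)\coloneqq\Fun(P,D(k))$.
\item The compact objects of $\cU$ form the subcategory $\cU^c$.
\item A linear map is {\em Fredholm} if its kernel and cokernel are finite dimensional, or equivalently if it is invertible modulo maps of finite rank.
Its index $\ind=\dim\ker-\dim\coker$ is additive under composition and unchanged by perturbations of finite rank.
\end{enumerate}

\subsection{Bireflective subcategories}
\begin{definition}
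A functor between compactly generated stable categories is a {\em bireflective embedding} if it is fully faithful and preserves products and coproducts.
Its essential image is a {\em bireflective subcategory}.

A subcategory is {\em of finite type} if it is $\{X\mid\hom(K,X)\simeq0\}$ for a compact object $K$.
\end{definition}

Subcategories of finite type are bireflective, and restriction along a homological epimorphism is a bireflective embedding.
A bireflective embedding $\cU\to\cU'$ has a left adjoint $\ell$.
The functor $\ell$ preserves compact objects, and $\ell(\cU'^c)$ generates $\cU^c$ under cones, shifts and summands.

\begin{notation}
Let $\cU$ be compactly generated and let $\cE$ be a small idempotent complete stable category.
We denote by $\cU(\cE)$ the category of functors $(\cU^c)^{\mathrm{op}}\to\cE$.
\end{notation}

Thus $\cU(\cE)$ consists of the ``objects of $\cU$ with coefficients in $\cE$''.
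For example, $D(P)(\cE)=\Fun(P,\cE)$.
For $X\in\Fun(P,\cE)$ and $E\in\cE$, we have an object $\hom(E,X)\in D(P)$.

\begin{lemma}\label{lem:coefficients}
Let $\cU\subset D(P)$ be bireflective.
Then composition with $\ell$ identifies $\cU(\cE)$ with the full subcategory of those $X\in\Fun(P,\cE)$ such that $\hom(E,X)\in\cU$ for all $E\in\cE$.
\end{lemma}
\begin{proof}
Embed $\cE$ in $\hat\cE=\Fun(\cE^{\mathrm{op}},D(k))$.
By exchanging the variables, functors $(\cU^c)^{\mathrm{op}}\to\hat\cE$ are the same as functors $\cE^{\mathrm{op}}\to\cU$, and these form a full subcategory of $\Fun(\cE^{\mathrm{op}},D(P))=\Fun(P,\hat\cE)$.
Since $\ell(D(P)^c)$ generates $\cU^c$, such a functor takes values in $\cE$ if and only if its composition with $\ell$ does.
\end{proof}

\subsection{Representations of quivers}
Let $Q$ be a finite acyclic quiver.
We denote by $\Rep Q$ the category of all its representations and by $\rep Q$ the subcategory of finite dimensional ones.
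For $W\in\rep Q$ and $M\in\Rep Q$, the map
\begin{equation}\label{eq:ringel}
d_{W,M}:\bigoplus_v\Hom(W_v,M_v)\to\bigoplus_{a:v\to w}\Hom(W_v,M_w),\qquad
\phi\mapsto(M_a\phi_v-\phi_wW_a)_a
\end{equation}
has kernel $\Hom(W,M)$ and cokernel $\Ext^1(W,M)$.
The higher $\Ext$ groups vanish.
We write $W\perp M$ if $d_{W,M}$ is bijective, and define $\cW^\perp\subset\Rep Q$ and ${}^\perp\cY\subset\rep Q$ accordingly.

A subcategory is {\em wide} if it is closed under kernels, cokernels and extensions.
A wide subcategory $\cW\subset\rep Q$ is an abelian category in which every object has finite length.
When we speak of {\em simple objects} of $\cW$, we mean simple in this abelian category, and we count them up to isomorphism.

\begin{theorem}[{\cite[Theorem~B and its proof]{KS2010}}]\label{thm:KS}
The assignments $\cW\mapsto\cW^\perp$ and $\cY\mapsto{}^\perp\cY$ are inverse bijections between wide subcategories of $\rep Q$ and wide subcategories of $\Rep Q$ which are closed under products and coproducts.
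\end{theorem}

\subsection{DGAs and sheaves for Legendrian graphs}
Legendrian graphs are as in \cite{AB2020}, except that we also allow circles without vertices, so that links are included.

\begin{assumption}
All Legendrian graphs are subanalytic.
This can be arranged by a small Legendrian isotopy.
\end{assumption}

We regard $\RR^3=J^1\RR$ as an open subset of the cosphere bundle of the front plane $\RR^2_{xz}$.
Let $\Sh(\Lambda)$ be the derived category of complexes of sheaves on $\RR^2_{xz}$ with compact support and with singular support at infinity contained in $\Lambda$, see \cite{STZ2017,GPS3}.
We impose no boundedness or finiteness condition on the stalks.

Let $\cA_\Lambda$ be the DGA of \cite{AE2022} for the ribbon of $\Lambda$.
It has an idempotent $\lambda_e$ for each edge or circle $e$.
For a link, it is quasi-isomorphic to the DGA generated by the Reeb chords and by one invertible element $t_e$ for each component \cite[Theorem~1.2]{AE2022}.

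\begin{theorem}[\cite{AE2022,GPS2,GPS3}]\label{thm:comparison}
There is an equivalence $\Sh(\Lambda)\simeq D(\cA_\Lambda)$ under which the microstalk at a point of $e$ corresponds to the functor $M\mapsto\lambda_eM$.
\end{theorem}

This combines the following statements.
The DGA $\cA_\Lambda$ is the wrapped Floer algebra of the linking disks of $\Lambda$ in the four-ball stopped at $\Lambda$ \cite[Theorem~1.1]{AE2022}.
These disks generate the partially wrapped category, which is the quotient of that of $(T^*\RR^2,\Lambda)$ by a cotangent fiber far from the front \cite{GPS2}.
Finally, \cite[Theorem~1.1]{GPS3} identifies modules over the latter category with sheaves, linking disks with microstalks, and fibers with stalks.
For links, see \cite[Section~6.4]{GPS3}.

\section{A quiver for a Legendrian graph}\label{sec:quiver}
In this section we parametrize sheaves, after reducing their grading modulo two, by representations of a quiver.

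\subsection{Bipartite posets}
A {\em fence} is a finite poset of the form $x_1<x_2>x_3<\cdots$.

\begin{definition}
A finite poset is {\em bipartite} if it is decomposed as $P=P_0\amalg P_1$ in such a way that each $P_i$ is a disjoint union of fences and no element of $P_1$ is smaller than an element of $P_0$.
\end{definition}

\begin{proposition}\label{prop:front}
For every Legendrian graph $\Lambda$, there is a bipartite poset $P$ such that $\Sh(\Lambda)$ is a subcategory of finite type of $D(P)$.
\end{proposition}
\begin{proof}
Choose a closed rectangle which contains the front in its interior.
Cut it by finitely many vertical lines, including its two vertical sides, so that in each open strip the front is a disjoint union of graphs of analytic functions of $x$.
The front, the lines and the boundary give a regular cell decomposition of the rectangle.
Let $P$ be its face poset.
Let $P_0$ consist of the cells on the vertical lines and $P_1$ of the cells in the open strips.
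The points and segments on one line form a fence, and so do the arcs and regions in one strip.
Hence $P$ is bipartite.

The category $D(P)$ consists of the complexes of sheaves on the rectangle which are locally constant on each cell.
Since $\Lambda$ lies in the union $\Lambda'$ of the conormals to the cells, $D(P)$ contains $\Sh(\Lambda)$.
By \cite[Section~4]{GPS3}, this subcategory is defined by the vanishing of one microstalk on each of the finitely many components of the smooth part of $\Lambda'\setminus\Lambda$, and each microstalk is corepresented by a compact object.
Let $K$ be the sum of these objects.
\end{proof}

From now on, until Section~\ref{sec:rigidity}, we fix a bipartite poset $P$.
For a stable category $\cE$, a diagram $X:P\to\cE$ is the same as a triple
\begin{equation}\label{eq:triple}
(X_0,X_1,\theta),\qquad X_i\in\Fun(P_i,\cE),\qquad\theta:FX_0\to X_1,
\end{equation}
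where $(FX_0)(y)$ is the homotopy colimit of $X_0$ over $\{x\in P_0\mid x<y\}$.

\subsection{Periodic diagrams}
\begin{definition}
Let $\Vect$ be the category of vector spaces.
The {\em Calkin category} $\Calk$ has the same objects, and its morphisms are the linear maps modulo those of finite rank.
\end{definition}

Let $\sC$ be $\Vect$ or $\Calk$.
Every morphism of $\sC$ is the direct sum of an isomorphism and a zero map.
Let $\cE_\sC$ be the DG-category of $\ZZ/2$-graded complexes in $\sC$, regarded as $2$-periodic.
Every such complex is homotopy equivalent to one with zero differential.
So $\cE_\sC$ is an idempotent complete stable category, and its homotopy category consists of the $\ZZ/2$-graded objects of $\sC$.\footnote{When $\cE_\sC$ has to be small, we allow only spaces of dimension at most $\max(|k|,\aleph_0)$. The representations constructed in Section~\ref{sec:modifications} stay in this range.}
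We place objects of $\sC$ in even degree.

For a fence, the indecomposable representations are the interval representations.
Let $\{I_v\mid v\in\sV_i\}$ be the finite set consisting of the interval representations of $P_i$ and their shifts by one.
For $I,J\in D(P_i)^c$, put
\[
\Hom^\ev(I,J)\coloneqq\bigoplus_{n\in\ZZ}\Hom(I,J[2n]).
\]
This space is finite dimensional, and for $V,V'\in\sC$ we have
\begin{equation}\label{eq:hom}
\Hom(I\otimes V,J\otimes V')=\Hom^\ev(I,J)\otimes\Hom_\sC(V,V')
\end{equation}
in $\Fun(P_i,\cE_\sC)$.

\begin{definition}[The quiver of $P$]
The quiver $Q$ has vertex set $\sV_0\amalg\sV_1$.
For $v\in\sV_0$ and $w\in\sV_1$, the arrows $a:v\to w$ index a homogeneous basis $\{\epsilon_a\}$ of $\Hom^\ev(FI_v,I_w)$.
There are no other arrows.
We denote the number of vertices by $N$.

For a representation $M$ of $Q$ in $\sC$, we define
\begin{equation}\label{eq:theta}
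\Theta(M)\coloneqq\Big(\bigoplus_{v\in\sV_0}I_v\otimes M_v,\ \bigoplus_{w\in\sV_1}I_w\otimes M_w,\ \sum_a\epsilon_a\otimes M_a\Big)\in\Fun(P,\cE_\sC).
\end{equation}
\end{definition}

\begin{notation}
The image in $\Calk$ of $M\in\Rep Q$ is denoted by $\bar M$.
Since $Q$ has no relations, every representation of $Q$ in $\Calk$ has this form.
\end{notation}

\begin{lemma}\label{lem:normal form}
Every object of $\Fun(P,\cE_\sC)$ is isomorphic to $\Theta(M)$ for some representation $M$ of $Q$ in $\sC$.
\end{lemma}
\begin{proof}
Write the object as in \eqref{eq:triple}.
A fence is the free category on a quiver of type $A$.
Hence $X_i$ is determined by its image in the homotopy category, which is a pair of representations of $P_i$ in $\sC$, one for each parity.
These lift to $\Vect$.
Every representation of a quiver of type $A$, of any dimension, is a direct sum of interval representations \cite{RT1974}.
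Thus $X_i\cong\bigoplus_vI_v\otimes M_v$.
By \eqref{eq:hom}, the class of $\theta$ is $\sum_a\epsilon_a\otimes M_a$ for some morphisms $M_a$.
\end{proof}

\begin{remark}
The representation $M$ is not determined by $\Theta(M)$, since $X_i$ has automorphisms which mix the summands $I_v\otimes M_v$.
We deal with this ambiguity in Section~\ref{sec:lower}.
\end{remark}

\subsection{The wide subcategory of a bireflective subcategory}
Let $u$ be a variable of degree two, so that $D(kQ[u^{\pm1}])$ is the derived category of $2$-periodic complexes of representations of $Q$.
Choose cocycles representing the classes $\epsilon_a$ and correct their degrees by powers of $u$.
Then formula \eqref{eq:theta} defines a functor
\[
\tilde\Theta:D(kQ[u^{\pm1}])\to D(P).
\]
Each stalk of $\tilde\Theta(C)$ is a finite sum of shifts of the complexes $C_v$.
So $\tilde\Theta$ preserves products and coproducts.
For $M\in\Rep Q$ we abbreviate $\tilde\Theta(M\otimes k[u^{\pm1}])$ to $\tilde\Theta(M)$.
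If $M$ is a representation in $\sC$ and $E\in\sC$, then
\begin{equation}\label{eq:test}
\hom(E,\Theta(M))\cong\tilde\Theta(\Hom_\sC(E,M)).
\end{equation}

\begin{proposition}\label{prop:wide}
Let $\cU\subset D(P)$ be bireflective.
\begin{enumerate}
\item There is a unique wide subcategory $\cW(\cU)\subset\rep Q$ such that
\[
\cW(\cU)^\perp=\{M\in\Rep Q\mid\tilde\Theta(M)\in\cU\}.
\]
\item If $\cU'\subsetneq\cU$ is bireflective, then $\cW(\cU')\supsetneq\cW(\cU)$.
\item If $\cU$ is of finite type, then $\cW(\cU)$ has finitely many simple objects.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The class on the right is closed under products, coproducts and extensions.
The cone of a morphism $f$ of representations is isomorphic to $\coker f\oplus(\ker f)[1]$ in $D(kQ)$, and $\cU$ is closed under summands.
So the class is also closed under kernels and cokernels, and Theorem~\ref{thm:KS} applies.

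(2) An object $X\in D(P)$ lies in a bireflective subcategory if and only if $X\otimes k[u^{\pm1}]=\bigoplus_nX[2n]$ does.
Apply Lemma~\ref{lem:normal form} to $X$ with its grading reduced modulo two, and then \eqref{eq:test} with $E=k$.
This gives $M\in\Rep Q$ with $X\otimes k[u^{\pm1}]\cong\tilde\Theta(M)$.
If $X\in\cU\setminus\cU'$, then $M$ lies in $\cW(\cU)^\perp$ but not in $\cW(\cU')^\perp$.

(3) Let $\cU$ be defined by the compact object $K$.
The left adjoint of $\tilde\Theta$ sends $K$ to a compact object $C$.
Let $W\in\rep Q$ be the sum of the even and the odd cohomology of $C$.
Since $kQ$ is hereditary, $C$ is isomorphic to its cohomology.
Hence $\hom(K,\tilde\Theta(M))\simeq0$ if and only if $W\perp M$.
By Theorem~\ref{thm:KS}, $\cW(\cU)$ is the smallest wide subcategory containing $W$.
The objects of $\cW(\cU)$ all of whose composition factors occur in $W$ form a wide subcategory.
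Therefore every simple object is a composition factor of $W$.
\end{proof}

\begin{notation}
The number of simple objects of $\cW(\cU)$ is denoted by $r(\cU)\in\ZZ_{\ge0}\cup\{\infty\}$.
\end{notation}

\section{Fredholm representations and the index theorem}\label{sec:index}
The number $r(\cU)$ depends on the embedding of $\cU$ in $D(P)$.
In this section we approximate it by an invariant of the abstract category $\cU$.

\begin{assumption}
Throughout this section, $k$ is algebraically closed.
\end{assumption}

\subsection{The index rank}
\begin{definition}[Index rank]
Let $\cU$ be a compactly generated stable category.
A {\em Calkin object} of $\cU$ is an object of $\cU(\cE_\Calk)$.
It is {\em liftable} if it is isomorphic to the image of an object of $\cU(\cE_\Vect)$.

An {\em index} on $\cU$ is a $\QQ$-valued function on isomorphism classes of Calkin objects which is additive under direct sums and vanishes on liftable objects.
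The {\em index rank} $b(\cU)\in\ZZ_{\ge0}\cup\{\infty\}$ is the dimension of the vector space of indices.
\end{definition}

Equivalent categories clearly have the same index rank.

\begin{example}
Let $\cU=D(k[x,p(x)^{-1}])$.
A Calkin object is a $\ZZ/2$-graded space with an operator $x$, given modulo finite rank, such that $p(x)$ is Fredholm.
For each root $\alpha$ of $p$, the Fredholm index of $x-\alpha$ on the even part is an index on $\cU$.
It takes the value $1$ on $k[x,(x-\alpha)^{-1}]/k[x]$, on which the indices of the other roots vanish.
\end{example}

\begin{theorem}[Index theorem]\label{thm:index}
Every bireflective subcategory $\cU\subset D(P)$ satisfies
\[
r(\cU)-N\le b(\cU)\le r(\cU).
\]
\end{theorem}

For the rest of the section we fix $\cU$ and put $\cW\coloneqq\cW(\cU)$.

\begin{definition}
A representation $M\in\Rep Q$ is {\em Fredholm} if $d_{W,M}$ is Fredholm for all $W\in\cW$.
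In this case we put
\[
\chi(W,M)\coloneqq\ind d_{W,M}=\dim\Hom(W,M)-\dim\Ext^1(W,M).
\]
\end{definition}

It suffices to check the condition for simple $W$.

\begin{lemma}\label{lem:calkin}
A representation $M$ is Fredholm if and only if $\Hom_\Calk(E,\bar M)\in\cW^\perp$ for all $E$.
Up to isomorphism, the Calkin objects of $\cU$ are the $\Theta(\bar M)$ with $M$ Fredholm, and the liftable ones are the $\Theta(\bar M)$ with $M\in\cW^\perp$.
\end{lemma}
\begin{proof}
The map \eqref{eq:ringel} for the representation $\Hom_\Calk(E,\bar M)$ is obtained by applying $\Hom_\Calk(E,-)$ to $d_{W,M}$.
It is bijective for all $E$ if and only if $d_{W,M}$ is invertible in $\Calk$.
This proves the first statement.
The others follow from Lemmas~\ref{lem:coefficients} and \ref{lem:normal form}, from \eqref{eq:test} and from Proposition~\ref{prop:wide}(1).
For the last one, note that $\Hom_\Vect(E,M)$ is a product of copies of $M$.
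\end{proof}

\subsection{Modifications of representations}\label{sec:modifications}
The letter $S$ will always denote a simple object of $\cW$.
There are no nonzero morphisms between distinct simple objects, and $\Hom(S,S)=k$.
The first lemma is a variant of the construction of Pr\"ufer modules \cite{Ringel1979}.

\begin{lemma}\label{lem:envelope}
Let $M\in\Rep Q$.
\begin{enumerate}
\item There is $M^+\supset M$ such that $\Hom(S,M^+)=\Hom(S,M)$ and $\Ext^1(S,M^+)=0$ for all $S$.
\item If $\Ext^1(S_0,M)\neq0$ for a simple object $S_0$, then there is $M^-\supset M$ such that $\Hom(S,M^-)=\Hom(S,M)$ and $\dim\Ext^1(S,M^-)=\delta_{S,S_0}$ for all $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any choice of subspaces $E_S\subset\Ext^1(S,M)$ defines a tautological extension
\[
0\to M\to M'\to\bigoplus_SS\otimes E_S\to0.
\]
In the long exact sequence for $\Hom(S,-)$, the connecting map is the inclusion of $E_S$.
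Hence $\Hom(S,M')=\Hom(S,M)$, and $E_S$ is the kernel of $\Ext^1(S,M)\to\Ext^1(S,M')$.
We repeat this step countably many times and take the union.
The functors $\Hom(S,-)$ and $\Ext^1(S,-)$ commute with this union.

For (1), let $E_S$ be the whole $\Ext$ group at each step.
For (2), fix $0\neq\eta\in\Ext^1(S_0,M)$.
At each step let $E_{S_0}$ be a hyperplane which does not contain the image of $\eta$, and let the other $E_S$ be the whole groups.
\end{proof}

In particular, for every simple object $S_0$ the representation $S_0^+$ is Fredholm, and
\begin{equation}\label{eq:prufer}
\chi(S,S_0^+)=\delta_{S,S_0}.
\end{equation}

A {\em perturbation} of a representation is obtained by adding maps of finite rank to its arrows.
This changes neither $\bar M$ nor the numbers $\chi(W,M)$.

\begin{lemma}[Lifting lemma]\label{lem:lifting}
Suppose that $\cW$ has finitely many simple objects.
Let $M$ be Fredholm with $\chi(S,M)=0$ for all $S$.
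Then there is $Y\in\cW^\perp$ such that $M\oplus Y$ has a perturbation which lies in $\cW^\perp$.
\end{lemma}
\begin{proof}
We use induction on $h(M)\coloneqq\sum_S\dim\Hom(S,M)$.
If $h(M)=0$, then all $\Ext^1(S,M)$ vanish as well, and $M\in\cW^\perp$.
Otherwise choose a simple object $S_0$ and a morphism $0\neq f:S_0\to M$.

We first arrange that $S_0$ is a subrepresentation.
A morphism $S\to\ker f$ gives a morphism $S\to S_0$ which is not surjective, so it is zero.
Hence $Y\coloneqq(\ker f)^+$ lies in $\cW^\perp$.
Split $S_0$ as $\ker f\oplus\im f$ at each vertex.
Then each arrow $a:v\to w$ of $S_0$ has an off-diagonal component $(\im f)_v\to(\ker f)_w\subset Y_w$.
Extend it to a map $\sigma_a:M_v\to Y_w$ of finite rank, and let $M'$ be the perturbation of $M\oplus Y$ by these maps.
By construction $S_0\subset M'$.
There is an exact sequence $0\to Y\to M'\to M\to0$, and so $h(M')=h(M)$ and $\chi(S,M')=0$ for all $S$.

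Now let $j:S_0\to M'$ be the inclusion.
Since $j\neq0$ and $\chi(S_0,M')=0$, there is an element $(\eta_a)$ of the target of $d_{S_0,M'}$ which is not in its image.
Choose maps $\delta_a:M'_v\to M'_w$ of finite rank with $\delta_aj_v=\eta_a$, and let $M'_t$ have the arrows $M'_a+t\delta_a$.
For each $S$ we have
\[
d_{S,M'_t}=d_{S,M'}+te_S,\qquad e_S(\phi)\coloneqq(\delta_a\phi_v)_a,
\]
where $e_S$ has finite rank and $e_{S_0}(j)=(\eta_a)$.
By Lemma~\ref{lem:generic}, we have $h(M'_t)<h(M')$ for all but finitely many $t\in k$.
Apply the induction hypothesis to such an $M'_t$.
\end{proof}

\subsection{The upper bound}
We may assume that $r(\cU)$ is finite.

We first remove the projective objects from $\cW$.
Let $Z$ be the set of vertices at which all representations in $\cW^\perp$ vanish, and let $Q'$ be the full subquiver on the other vertices.
For $v\in Z$, the indecomposable projective at $v$ lies in $\cW$.
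So a Fredholm representation is finite dimensional at $v$, and its image in $\Calk$ is isomorphic to that of a representation of $Q'$.

The class $\cW^\perp$ lies in $\Rep Q'$.
By Theorem~\ref{thm:KS} for $Q'$, it corresponds to $\cW'=\cW\cap\rep Q'$.
Since $\cW'$ is closed under subobjects in $\cW$, its simple objects $S_1,\dots,S_m$ are simple in $\cW$, and $m\le r(\cU)$.
By the first statement of Lemma~\ref{lem:calkin}, a representation of $Q'$ is Fredholm for $\cW'$ if and only if it is Fredholm for $\cW$.
Lemmas~\ref{lem:envelope} and \ref{lem:lifting} hold for any wide subcategory, and we now apply them to $\cW'\subset\rep Q'$.

For a Fredholm representation $M$ of $Q'$, put
\[
\chi(M)\coloneqq(\chi(S_1,M),\dots,\chi(S_m,M))\in\ZZ^m.
\]
We claim that every vector of $\ZZ^m$ occurs.
By \eqref{eq:prufer}, the standard basis vectors occur.
By the choice of $Z$, the category $\cW'$ contains no nonzero projective representation of $Q'$.
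The image of a morphism from $S_i$ to the regular representation $kQ'$ is projective, and hence is a summand of $S_i$.
Therefore $\Hom(S_i,kQ')=0$.
Moreover $\Ext^1(S_i,kQ')\neq0$, because $S_i$ is not projective.
So Lemma~\ref{lem:envelope}(2), applied to $kQ'$, realizes the negatives of the basis vectors.
The claim follows by taking direct sums.

Let $\iota$ be an index, and write $\iota(M)$ for $\iota(\Theta(\bar M))$.
If $\chi(M)=0$, then $\iota(M)=\iota(M\oplus Y)=0$ by Lemma~\ref{lem:lifting}.
If $\chi(M)=\chi(M')$, choose $M''$ with $\chi(M'')=-\chi(M)$.
Then $\iota(M)=-\iota(M'')=\iota(M')$.
Thus $\iota$ is the composition of $\chi$ with a homomorphism $\ZZ^m\to\QQ$, and $b(\cU)\le m\le r(\cU)$.

\subsection{The lower bound}\label{sec:lower}
We return to the quiver $Q$.
Let $c=(c_S)$ be a finitely supported family of rational numbers satisfying the $N$ equations
\begin{equation}\label{eq:balanced}
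\sum_Sc_S\dim S_v=0\qquad\text{for all vertices }v.
\end{equation}

\begin{proposition}\label{prop:well defined}
For Fredholm $M$, the number $\iota_c(M)\coloneqq\sum_Sc_S\,\chi(S,M)$ depends only on the isomorphism class of $\Theta(\bar M)$.
\end{proposition}
\begin{proof}
Suppose first that $\bar M\cong\bar M'$, by Fredholm maps $h_v:M_v\to M'_v$.
These maps intertwine $d_{S,M}$ and $d_{S,M'}$ modulo finite rank.
Hence
\[
\chi(S,M')-\chi(S,M)=\sum_{a:v\to w}\dim S_v\cdot\ind h_w-\sum_v\dim S_v\cdot\ind h_v,
\]
and $\iota_c(M)=\iota_c(M')$ by \eqref{eq:balanced}.

In general, an isomorphism from $\Theta(\bar M)=(X_0,X_1,\theta)$ to $\Theta(\bar M')=(X'_0,X'_1,\theta')$ gives isomorphisms $g_i:X_i\to X'_i$ such that $\theta'=g_1\circ\theta\circ F(g_0)^{-1}$ in the homotopy category.
We have $\Hom^\ev(I_v,I_v)=k$, and no two of the objects $I_v$ differ by an even shift.
So the radical of the finite dimensional algebra $\bigoplus_{v,v'\in\sV_i}\Hom^\ev(I_v,I_{v'})$ is the sum of the terms with $v\neq v'$.
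It follows from \eqref{eq:hom} that
\[
g_i=\Big(\bigoplus_{v\in\sV_i}1\otimes h_v\Big)\circ(1+n_i),
\]
where each $h_v$ is an isomorphism in $\Calk$ and $n_i$ is a nilpotent endomorphism of $X_i$.
Since $n_0$ is nilpotent,
\[
(1+tn_1)\circ\theta\circ F(1+tn_0)^{-1}=\sum_a\epsilon_a\otimes\bar M_a(t)
\]
is a polynomial in $t$.
Lift its coefficients to linear maps.
We obtain a polynomial family of representations $M(t)$ on the spaces $M_v$, with $M(0)=M$ and $\bar{M(1)}\cong\bar M'$.
By the first paragraph, it remains to show that $\chi(S,M(0))=\chi(S,M(1))$.

For $E\in\Calk$, let $H_E\in\Rep Q$ have the spaces $\Hom_\Calk(E,M_v)\otimes k[t]$ and the arrows $\bar M_a(t)$.
The automorphisms $1+tn_i$ define an isomorphism
\[
\tilde\Theta(H_E)\cong\tilde\Theta(\Hom_\Calk(E,\bar M))\otimes k[t].
\]
The right side lies in $\cU$, so $H_E\in\cW^\perp$.
Write $d(t):V\to V'$ for the polynomial $d_{S,M(t)}$.
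We have shown that $d(t)$ induces a bijection
\[
\Hom_\Calk(E,V)[t]\to\Hom_\Calk(E,V')[t]
\]
for every $E$.
Taking $E=V'$ and $E=V$, we find that $d(t)$ has a two-sided inverse in $\Hom_\Calk(V',V)[t]$.
By Lemma~\ref{lem:constant}, $\ind d(0)=\ind d(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:index}}]
The upper bound was proved above.
By Lemma~\ref{lem:calkin} and Proposition~\ref{prop:well defined}, $\iota_c$ is a function on isomorphism classes of Calkin objects.
It is additive, and it vanishes on liftable objects because $\chi(S,M)=0$ for $M\in\cW^\perp$.
So it is an index.
By \eqref{eq:prufer} we have $\iota_c(S^+)=c_S$, and hence $c\mapsto\iota_c$ is injective.
The solutions of \eqref{eq:balanced} form a space of dimension at least $r(\cU)-N$.
\end{proof}

\section{The rigidity theorem}\label{sec:rigidity}
The index theorem implies a descending chain condition.

\begin{proposition}\label{prop:chain}
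Let $k$ be algebraically closed and let $P$ be a bipartite poset.
Let $\cU_0\supset\cU_1\supset\cdots$ be bireflective subcategories of $D(P)$.
If the index ranks $b(\cU_n)$ are bounded, then the chain is eventually constant.
\end{proposition}
\begin{proof}
Put $\cW_n\coloneqq\cW(\cU_n)$.
By Theorem~\ref{thm:index}, there is an integer $B$ such that every $\cW_n$ has at most $B$ simple objects.
The increasing union $\cW_\infty\coloneqq\bigcup_n\cW_n$ is a wide subcategory of $\rep Q$.
Any finite set of simple objects of $\cW_\infty$ lies in some $\cW_n$, and these objects are simple there as well.
So $\cW_\infty$ has at most $B$ simple objects, and some $\cW_n$ contains all of them.
Since $\cW_n$ is closed under extensions, $\cW_n=\cW_\infty$.
We conclude by Proposition~\ref{prop:wide}(2).
\end{proof}

\begin{theorem}[Rigidity theorem]\label{thm:rigidity}
Let $\Lambda$ be a Legendrian graph and $k$ any field.
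Then every bireflective embedding $\Phi:D(\cA_\Lambda)\to D(\cA_\Lambda)$ is an equivalence.
In particular, every homological epimorphism $\cA_\Lambda\to\cA_\Lambda$ is a quasi-isomorphism.
\end{theorem}
\begin{proof}
The functor $\Phi$ is restriction along a homological epimorphism $\ell$ from the DG-category $D(\cA_\Lambda)^c$ to itself, and it is an equivalence if and only if $\ell$ is fully faithful.
Both properties of $\ell$ say that certain maps of complexes are quasi-isomorphisms, and so they are not affected by extending $k$.
Hence we may assume that $k$ is algebraically closed.

By Theorem~\ref{thm:comparison} and Proposition~\ref{prop:front}, we identify $D(\cA_\Lambda)$ with a subcategory $\cU_0\subset D(P)$ of finite type.
Then $b(\cU_0)\le r(\cU_0)<\infty$ by Theorem~\ref{thm:index} and Proposition~\ref{prop:wide}(3).
The essential image $\cU_n$ of $\Phi^n$ is bireflective in $D(P)$ and equivalent to $\cU_0$.
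So $b(\cU_n)=b(\cU_0)$, and Proposition~\ref{prop:chain} gives an $n$ with $\cU_n=\cU_{n+1}$.
Thus for every $X\in\cU_0$ there is $X'$ with $\Phi^nX\cong\Phi^{n+1}X'$.
Since $\Phi^n$ is fully faithful, $X\cong\Phi X'$.

If $\Phi$ is restriction along a DGA morphism $f$, then $f$ is the map induced by $\ell$ on the endomorphisms of the free module.
So $f$ is a quasi-isomorphism.
\end{proof}

\begin{corollary}\label{cor:order}
Let $\Lambda$ and $\Lambda'$ be Legendrian graphs, and let
\[
\Phi:D(\cA_\Lambda)\to D(\cA_{\Lambda'}),\qquad\Psi:D(\cA_{\Lambda'})\to D(\cA_\Lambda)
\]
be bireflective embeddings.
Then both are equivalences.
\end{corollary}
\begin{proof}
The compositions $\Phi\Psi$ and $\Psi\Phi$ are equivalences, so $\Phi$ and $\Psi$ are essentially surjective.
\end{proof}

\section{Applications}\label{sec:applications}
\subsection{Lagrangian concordances}
Exact Lagrangian cobordisms are as in \cite{EHK2016}, so that the primitive is constant on each of the two ends.
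A {\em concordance} from $\Lambda_-$ to $\Lambda_+$ is such a cobordism which is diffeomorphic to $\RR\times\Lambda_-$.
Let $\Loc(-)$ denote the derived category of local systems.

\begin{theorem}[Li \cite{Li1,Li2}]\label{thm:Li}
Let $L$ be an oriented exact Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$ with vanishing Maslov class.
Then there is a fully faithful functor
\[
\Phi_L:\Sh(\Lambda_-)\times_{\Loc(\Lambda_-)}\Loc(L)\to\Sh(\Lambda_+).
\]
It extends a sheaf along the Legendrian lift of $L$, with the given local system as microlocalization, and restricts the result to the positive end.
\end{theorem}

\begin{remark}
We need this theorem for sheaves with arbitrary stalks, as in \cite{Li2}.
The full faithfulness is an instance of the gapped specialization theorem of Nadler and Shende \cite{NS2020}, which requires no finiteness of stalks.
\end{remark}

Let $L$ be a concordance.
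Then $\Loc(L)\to\Loc(\Lambda_\pm)$ are equivalences, and $\Phi_L$ becomes a fully faithful functor $\Sh(\Lambda_-)\to\Sh(\Lambda_+)$.
A Maslov potential on $\Lambda_-$ extends uniquely over $L$, and we call $L$ {\em compatible} with the potentials if the extension restricts to the given potential on $\Lambda_+$.
Let $\mu_\pm:\Sh(\Lambda_\pm)\to D(k)$ be the sum of the microstalks at one point of each component.
For compatible $L$, the description of $\Phi_L$ gives
\begin{equation}\label{eq:microstalk}
\mu_+\circ\Phi_L\cong\mu_-.
\end{equation}
By Theorem~\ref{thm:comparison}, $\mu_\pm$ are the forgetful functors of $D(\cA_{\Lambda_\pm})$.
They preserve products and coproducts and detect isomorphisms.
Hence $\Phi_L$ preserves products and coproducts, and it is a bireflective embedding.
Since $\Sh(\Lambda_+)$ does not depend on the potential, this conclusion holds for every concordance between graded links.

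\begin{theorem}\label{thm:concordance}
Let $L$ be a concordance from $\Lambda_-$ to $\Lambda_+$ between graded Legendrian links, compatible with the potentials.
Suppose that there is a bireflective embedding $\Sh(\Lambda_+)\to\Sh(\Lambda_-)$, as is the case if there is a concordance from $\Lambda_+$ to $\Lambda_-$.
Then $\Phi_L$ is an equivalence, and $\cA_{\Lambda_-}$ and $\cA_{\Lambda_+}$ are quasi-isomorphic.

Moreover, the relations $\cA_{\Lambda_-}\preceq\cA_{\Lambda_+}$, for all compatible concordances, generate a partial order on quasi-isomorphism classes of DGAs of graded Legendrian links.
\end{theorem}
\begin{proof}
The functor $\Phi_L$ is an equivalence by Corollary~\ref{cor:order}.
By \eqref{eq:microstalk}, it sends the object corepresenting $\mu_-$ to the object corepresenting $\mu_+$.
These objects are the free modules, and their endomorphism algebras recover $\cA_{\Lambda_-}$ and $\cA_{\Lambda_+}$.

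For the last statement, consider a cycle made of concordances and quasi-isomorphisms, and let $L$ be one of the concordances.
Every step induces a bireflective embedding.
So the rest of the cycle gives a bireflective embedding in the direction opposite to $\Phi_L$, and the first statement applies to $L$.
Hence all DGAs in the cycle are quasi-isomorphic.
\end{proof}

In particular, mutually concordant graded knots have isomorphic contact homology algebras $H_*(\cA_\Lambda)$.
Also, the monoid of concordances from a graded link to itself acts on $D(\cA_\Lambda)$ by equivalences.
This includes the concordances which are not decomposable, for which see \cite{Golovko2026}.

\subsection{A Jacobian criterion}
Let $\Lambda$ be a link, and let $\cA$ be the model of $\cA_\Lambda$ generated by the Reeb chords and the elements $t_e^{\pm1}$ over $R=\bigoplus_ek\lambda_e$.
The bimodule $\Omega\coloneqq\ker(\cA\otimes_R\cA\to\cA)$ is semi-free, with one generator $dg$ for each Reeb chord and each $t_e$.
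A DGA endomorphism $f$ over $R$ has a {\em Jacobian}
\[
J_f:\cA\otimes_\cA\Omega\otimes_\cA\cA\to\Omega,\qquad dg\mapsto d(f(g)),
\]
where the tensor products are taken along $f$.

\begin{corollary}\label{cor:jacobian}
If $J_f$ is a quasi-isomorphism, then so is $f$.
\end{corollary}
\begin{proof}
The cone of $\Omega\to\cA\otimes_R\cA$ is a semi-free resolution of the diagonal bimodule.
So the derived tensor product $\cA\otimes^{\mathbb L}_\cA\cA$ along $f$ is the cone of the composition of $J_f$ with $\Omega\to\cA\otimes_R\cA$.
Hence the multiplication $\cA\otimes^{\mathbb L}_\cA\cA\to\cA$ is a quasi-isomorphism.
This means that $f$ is a homological epimorphism, and Theorem~\ref{thm:rigidity} applies.
\end{proof}

\subsection{Subgraphs}
Deleting edges changes the derived category, even up to abstract equivalence, unless the edges were already trivial in homology.

\begin{corollary}
Let $\Lambda'$ be a subgraph of a Legendrian graph $\Lambda$.
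Then $D(\cA_{\Lambda'})$ is equivalent to $D(\cA_\Lambda)$ if and only if $[\lambda_e]=0$ in $H_*(\cA_\Lambda)$ for every edge or circle $e$ not contained in $\Lambda'$.
\end{corollary}
\begin{proof}
The subcategory $\Sh(\Lambda')\subset\Sh(\Lambda)$ is defined by the vanishing of the microstalks along these $e$, so it is bireflective.
By Theorem~\ref{thm:rigidity}, it is equivalent to $\Sh(\Lambda)$ if and only if it is all of $\Sh(\Lambda)$.
By Theorem~\ref{thm:comparison}, this says that $\lambda_eM$ is acyclic for every module $M$, that is, $[\lambda_e]=0$.
\end{proof}

\appendix
\section{Perturbations of Fredholm operators}\label{app:fredholm}
\begin{lemma}\label{lem:generic}
Let $d:V\to V'$ be Fredholm and let $e:V\to V'$ have finite rank.
Then $\dim\ker(d+te)\le\dim\ker d$ for all but finitely many $t\in k$.
If $e(\ker d)\not\subset\im d$, then the inequality is strict for all but finitely many $t$.
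\end{lemma}
\begin{proof}
Write $V=C\oplus\ker d$ and $V'=\im d\oplus C'$, and identify $C$ with $\im d$ by $d$.
Then
\[
d+te=\begin{pmatrix}1+te_{11}&te_{12}\\te_{21}&te_{22}\end{pmatrix}.
\]
Since $e_{11}$ has finite rank, $1+te_{11}$ is invertible for all but finitely many $t$.
For these $t$, the kernel of $d+te$ is isomorphic to the kernel of
\[
te_{22}-t^2e_{21}(1+te_{11})^{-1}e_{12}:\ker d\to C'.
\]
This is a finite matrix of rational functions of $t$, whose derivative at $t=0$ is $e_{22}$.
If $e(\ker d)\not\subset\im d$, then $e_{22}\neq0$, and the matrix vanishes for only finitely many $t$.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $d(t)\in\Hom_\Vect(V,V')[t]$.
If its image in $\Hom_\Calk(V,V')[t]$ has a two-sided inverse in $\Hom_\Calk(V',V)[t]$, then $\ind d(\alpha)$ is independent of $\alpha\in k$.
\end{lemma}
\begin{proof}
Regard $d$ as a map $V[t]\to V'[t]$ of free $k[t]$-modules.
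There is a polynomial $q$ with $qd=1-\rho$ and $dq=1-\rho'$, where $\rho$ and $\rho'$ have coefficients of finite rank.
The images of $\rho$ and $\rho'$ are finitely generated $k[t]$-modules.
The first contains $\ker d$ and the second surjects onto $\coker d$.
So the complex $V[t]\to V'[t]$ has finitely generated cohomology.
Its derived fiber at $\alpha$ is the complex $d(\alpha):V\to V'$.
Therefore
\[
\ind d(\alpha)=\operatorname{rank}_{k[t]}\ker d-\operatorname{rank}_{k[t]}\coker d.\qedhere
\]
\end{proof}

\end{document}
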